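# Linear Space Decision Procedures for Intuitionistic Logic and Transitive Modal Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that intuitionistic propositional logic and the modal logics K4, KD4, S4, GL and Grz are decidable in deterministic space linear in the length of the input. This removes the logarithmic factor from the bounds of Hudelmaier (1993) and Nguyen (1999). For the modal logics, a sublinear bound would improve Savitch's theorem. We also decide intuitionistic formulas with $n$ symbols and $d$ disjunctions in space $O(n+d\log n)$, however many variables they contain. The upper bounds come from refutation calculi whose branches have short descriptions.

## 1. Introduction

Intuitionistic propositional logic (IPC) and the transitive modal logics are among the oldest non-classical logics. The implicational fragment of IPC describes the inhabited types of the simply typed lambda calculus. S4 is a basic logic of knowledge and of topological spaces, and GL is the logic of formal provability.

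Ladner [1977] proved that S4 is PSPACE-complete, and Statman [1979] did the same for IPC. Later work asked how much space these logics need.

- For IPC, Hudelmaier [1993] obtained the bound $O(n\log n)$.
- For S4, Ladner's $O(n^4)$ was lowered to $O(n^2\log n)$ by Hudelmaier [1996]; see also [Viganò 2000]. Nguyen [1999] reached $O(n\log n)$ for K4, KD4 and S4.
- For the basic modal logic K, Hemaspaandra [2000] obtained linear space.

Kracht [2003] discusses the modal bounds. As far as we know, the bounds for IPC and the transitive logics have not been improved since, and it has remained open whether linear space suffices.

The difficulty comes from the reuse of formulas. In a transitive logic, a boxed formula is available at every later world, so it must be copied along a branch. Even when branches have linear length, a search has to remember which formula was used at each step, and naming a subformula costs logarithmically many bits.

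In this work we show how to avoid that cost. Let $N$ be the length of the input as a word, and let $n$ be its number of logical symbols. We prove the following.

1. IPC, K4, KD4, S4, GL and Grz are decidable in space $O(N)$ (Theorem 4.6).
2. If one of these modal logics is decidable in space $o(N)$, or in space $o(n\log n)$, then nondeterministic linear space is contained in deterministic subquadratic space (Corollary 5.3).
3. IPC is decidable in space $O(n+d\log n)$, where $d$ is the number of disjunctions (Theorem 6.4).

The first result saves a full logarithmic factor whenever $N=O(n)$. This includes the fragments with finitely many variables, which are PSPACE-complete already for two variables [Chagrov and Rybakov 2003; Rybakov 2006]. When there are so many variables that $N=\Theta(n\log n)$, it agrees with the earlier bounds. The second result shows that, for the modal logics, this case cannot be improved without improving on [Savitch 1970]. The third shows that it can be improved for IPC with few disjunctions.

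Section 2 introduces the logics. Section 3 presents a clausal form and a calculus for the modal logics, and Section 4 analyzes the calculus to obtain the space bound. Section 5 proves conditional optimality. Section 6 gives the sharper bound for IPC, and Section 7 discusses related work.

## 2. Transitive Modal Logics and Intuitionistic Logic

Modal formulas are built from propositional variables, $\top$ and $\bot$ by means of $\neg,\wedge,\vee,\to,\Box,\Diamond$. We write them in Polish notation over a fixed finite alphabet. A variable is a letter followed by a binary numeral. We use two measures:

- the *length* $N$ of a formula is its number of letters;
- the *size* $n$ is its number of occurrences of variables, constants and connectives.

When a bound is stated in terms of $n$, we assume that the variables are numbered consecutively. A formula with $v$ variables then has $n\le N=O(n\log(v+2))$. Space means work space on a Turing machine with read-only input, which is deterministic unless we say otherwise.

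In a transitive Kripke model, a *cluster* is either a single irreflexive world or a maximal set of mutually accessible worlds. We call these clusters *irreflexive* and *reflexive*, respectively. A world is *above* a cluster $K$ if it is accessible from $K$ and does not belong to $K$. An *$L$-model* is a finite transitive model whose clusters are as follows.

| $L$ | Permitted clusters |
|---|---|
| K4 | all |
| S4 | reflexive clusters |
| GL | single irreflexive worlds |
| Grz | single reflexive worlds |

We use the following standard facts [Chagrov and Zakharyaschev 1997].

- The theorems of each of these four logics $L$ are the formulas true everywhere in all $L$-models.
- A formula $\varphi$ is KD4-satisfiable iff $\varphi\wedge\Diamond\top\wedge\Box\Diamond\top$ is K4-satisfiable.
- The theorems of IPC are the formulas forced everywhere in all finite intuitionistic Kripke models.
- A formula is a theorem of IPC iff the result of prefixing $\Box$ to each of its subformulas is a theorem of S4.

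A formula is in *negation normal form* if it does not contain $\to$, and $\neg$ is applied only to variables. Conversion to this form and the two translations above take linear space and increase the length by a constant factor.

## 3. A Refutation Calculus for Transitive Modal Logics

In Sections 3 and 4, $L$ is one of K4, S4, GL and Grz. We fix a formula $\varphi$ in negation normal form and ask whether it is true somewhere in an $L$-model. Here $N$ denotes the length of $\Diamond\varphi$, which we may assume to be large.

### 3.1 A Clausal Form with Shared Guards

Let $\sigma$ be the size of the alphabet, and put $\ell=\lfloor\frac12\log_\sigma N\rfloor$. A *modal subformula* is one that begins with $\Box$ or $\Diamond$. It is *short* if its length is at most $\ell$, and *long* otherwise.

**Definition 3.1 (Nodes and links).** The *nodes* are the occurrences of long modal subformulas in $\Diamond\varphi$, together with the distinct short modal subformulas. Thus all occurrences of a short formula count as one node.

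The formula of node $i$ is written $M_iA_i$, and $i$ is a *box* or a *diamond* according to $M_i$. Node $0$ is $\Diamond\varphi$.

The *components* of $i$ are the maximal occurrences of modal subformulas in $A_i$. If $j$ is the only long component of $i$, then $j$ is *linked* and $i$ is its *predecessor*. In that case the *context* $c_j$ is the word obtained from $A_i$ by replacing $j$ with a hole $*$. All other nodes are *unlinked*.

Every node is the predecessor of at most one node.

For each node $i$ we introduce a fresh variable $y_i$ and a variable $g_i$, called its *guard*. Guards are also fresh, but they may be shared. Two linked nodes have the same guard exactly when their contexts are the same word. Each unlinked node has a guard of its own. The *atoms* are the variables of $\varphi$, the guards and the $y_i$.

**Example 3.2.** In $\Box(p\vee\Diamond(p\vee\Box(p\vee\cdots)))$ there are $\Theta(N)$ linked nodes with context $p\vee *$. They all share one guard.

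Let $\theta_i$ be $A_i$ with each component replaced by its guard. This is a propositional formula in which guards occur only positively and no $y_j$ occurs. Put
$$F_i=\begin{cases}g_i&\text{if $i$ is unlinked,}\\ y_p\wedge g_i&\text{if $i$ has predecessor $p$.}\end{cases}$$
The *clauses* are, for all nodes $i$,
$$\text{(C1)}\quad y_i\to\theta_i,\qquad\qquad\text{(C2)}\quad F_i\to M_iy_i.$$
A *model of the clauses* is an $L$-model in which they hold at every world.

**Lemma 3.3 (Adequacy of the clauses).** *The formula $\varphi$ is true somewhere in an $L$-model iff $y_0$ is true somewhere in a model of the clauses.*

*Proof.* Take a model of the clauses. We show by induction on the length of $A_i$ that $y_i\to A_i$ holds everywhere. Suppose that $y_i$ is true at $u$, so that $\theta_i$ is true at $u$. If $j$ is a component of $i$ and $g_j$ is true at $u$, then $F_j$ is true at $u$. By (C2) and the induction hypothesis, so is $M_jA_j$. Since guards occur positively in $\theta_i$, the formula $A_i$ is true at $u$. In particular, $y_0$ implies $\varphi$.

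Conversely, take an $L$-model in which $\varphi$ is true somewhere. Interpret $y_i$ as $A_i$. Interpret $g_j$ as $M_jA_j$ if $j$ is unlinked, and as $\neg c_j[\bot]$ if $j$ is linked. The latter formula depends only on $c_j$, so shared guards are well defined.

Clause (C2) is then immediate for unlinked nodes, and (C1) is immediate for nodes without a linked component. Suppose now that $j$ has predecessor $i$ and that $A_i=c_j[M_jA_j]$ is true at $u$. The hole of $c_j$ is not in the scope of a modality, so there are two cases.

- If $c_j[\bot]$ is true at $u$, then $g_j$ is false there, and $\theta_i$ has the value of $c_j[\bot]$.
- Otherwise both $g_j$ and $M_jA_j$ are true at $u$, and $\theta_i$ has the value of $A_i$.

In both cases (C1) for $i$ and (C2) for $j$ hold at $u$. Where $A_i$ is false, both clauses hold trivially. ∎

**Lemma 3.4 (Codes for guards).** *The guards have a prefix-free binary code such that, writing $|g|$ for the length of the code of $g$,*
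$$W:=\sum_{\text{nodes }i}|g_i|=O(N).$$

*Proof.* The code of the guard of a linked node $j$ is the bit 0, followed by $c_j$ and an end marker in a fixed binary encoding of the letters. Let $i$ be the predecessor of $j$. Every letter of $c_j$ other than $*$ has $i$ as its innermost enclosing long node. Charge $*$ to the letter $M_i$. Distinct linked nodes have distinct predecessors, so their contexts have total length at most $N$.

The code of the guard of an unlinked node is the bit 1, followed by the position of its first occurrence, written with $\lceil\log_2N\rceil$ bits. It remains to show that there are $O(N/\log N)$ unlinked nodes.

There are at most $\sigma^{\ell+1}\le\sigma\sqrt N$ short nodes. The long nodes form a tree under inclusion. Its leaves are disjoint subwords of length greater than $\ell$, so there are at most $N/\ell$ leaves. An unlinked long node is the root or has a sibling, and a tree with $\lambda$ leaves has fewer than $2\lambda$ such vertices. ∎

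Notice that $W$ counts a shared guard once for each node that has it.

### 3.2 The Calculus RefL

A *state* is a set of atoms which, read as a classical valuation, satisfies all the clauses (C1). A node $i$ *fires* in a set of atoms if that set satisfies $F_i$. A node is *enabled by* a set $B$ of boxes if it is unlinked or its predecessor belongs to $B$. A *target* is a guard, or an atom $y_i$ where $i$ is a diamond.

**Definition 3.5 (Sequents).** A *sequent* is a pair $\langle B,\tau\rangle$, where $B$ is a set of boxes and $\tau$ is a target. It is *satisfiable* if there is a model of the clauses in which $\tau$ is true somewhere and every $y_b$ with $b\in B$ is true everywhere.

The calculus RefL has one rule:
$$\frac{\langle B',e\rangle\quad\text{for all }e\in E}{\langle B,\tau\rangle}$$
Here $B\subseteq B'$, and $E$ is a possibly empty set of targets. The rule requires a *witness*. This is a non-empty set $C$ of states, regarded as a reflexive or irreflexive cluster permitted for $L$, which satisfies the following conditions.

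- **(R1)** $\tau\in\bigcup C$. Every member of $C$ contains $y_b$ for all $b\in B$, and for all $b\in B'$ if $C$ is reflexive.
- **(R2)** Every box that fires in a member of $C$ belongs to $B'$.
- **(R3)** Every diamond $i$ that fires in a member of $C$ satisfies one of:
  - (a) $y_i\in E$;
  - (b) $i$ is enabled by $B'$ and $g_i\in E$;
  - (c) $C$ is reflexive and $y_i\in\bigcup C$.

Case (b) is what controls reuse. If the guard of an enabled diamond will be true again higher up, the diamond need not be expanded now.

**Theorem 3.6 (Soundness).** *Every derivable sequent is satisfiable.*

*Proof.* By induction on the derivation. Take disjoint models $\mathcal M_e$ for the premises. Add $C$ as a cluster from which all their worlds are accessible, with each state as its own valuation. The result is an $L$-model, and truth at the old worlds is unchanged.

At the new worlds, (C1) holds because they are states. Suppose that a box $i$ fires in a member of $C$. Then $i\in B'$, so $y_i$ holds throughout every $\mathcal M_e$, and throughout $C$ if $C$ is reflexive. This gives (C2) for boxes.

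For a diamond $i$, cases (a) and (c) directly provide an accessible world satisfying $y_i$. In case (b), some world of $\mathcal M_{g_i}$ satisfies $g_i$. It also satisfies $F_i$, because $i$ is enabled by $B'$. By (C2), some world of $\mathcal M_{g_i}$ satisfies $y_i$.

Finally, (R1) and $B\subseteq B'$ show that the model satisfies $\langle B,\tau\rangle$. ∎

**Theorem 3.7 (Completeness).** *If $\varphi$ is true somewhere in an $L$-model, then $\langle\emptyset,y_0\rangle$ is derivable.*

*Proof.* By Lemma 3.3, fix a model of the clauses in which $y_0$ is true somewhere. Say that a cluster $K$ *realizes* $\langle B,\tau\rangle$ if

- every $y_b$ with $b\in B$ holds throughout $K$ and everywhere above $K$, and
- $\tau$ holds somewhere in $K$ and nowhere above $K$.

By finiteness, some cluster realizes $\langle\emptyset,y_0\rangle$. Given $K$ realizing $\langle B,\tau\rangle$, we construct an instance of the rule whose premises are realized by clusters above $K$. Since the model is finite, iterating this yields a derivation.

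We first discard the atoms $y_i$ that are not needed. For a set $Y$ of nodes and $u\in K$, let $X_u(Y)$ be the set of atoms true at $u$, omitting every $y_i$ with $i\notin Y$. This is a state, since no $y_j$ occurs in any $\theta_i$.

Let $Y_0$ consist of $B$ and, if $\tau=y_i$, the node $i$. If $K$ is irreflexive, put $Y=Y_0$. If $K$ is reflexive, let $Y$ be the least superset of $Y_0$ with the following closure property:

> if $i$ fires in some $X_u(Y)$, and either $i$ is a box or $y_i$ is false everywhere above $K$, then $i\in Y$.

Such a least set exists because firing is monotone in $Y$. Write $X_u=X_u(Y)$, and define:

- $\Phi$, the set of nodes that fire in some $X_u$;
- $B'$, the union of $B$ and the boxes in $\Phi$;
- $H$, the set of guards that are true somewhere above $K$.

Call a diamond $i$ *postponed* if it is enabled by $B'$ and $g_i\in H$. Then define:

- $V$, the set of nodes in $\Phi$ that are neither in $B$ nor postponed;
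- $I$, the set of diamonds $i\in V$ such that $y_i$ is true somewhere above $K$;
- $E=H\cup\{y_i:i\in I\}$.

We claim that $C=\{X_u:u\in K\}$ is a witness, where $C$ is reflexive exactly when $K$ is.

Condition (R2) holds by definition. For (R1), the requirements on $\tau$ and $B$ follow from $Y_0\subseteq Y$. If $K$ is reflexive, a box $i\in\Phi$ belongs to $Y$, and by (C2) the atom $y_i$ holds throughout $K$.

For (R3), let $i\in\Phi$ be a diamond. If it belongs to $I$ or is postponed, then (a) or (b) applies. Otherwise $y_i$ is false everywhere above $K$, whereas $\Diamond y_i$ is true in $K$. Hence $K$ is reflexive and $y_i$ holds somewhere in $K$. The closure property gives $i\in Y$, so (c) applies.

Every $y_b$ with $b\in B'$ holds everywhere above $K$, by the assumption on $B$ and by (C2). Every $e\in E$ holds somewhere above $K$. Therefore a maximal cluster above $K$ in which $e$ holds somewhere realizes $\langle B',e\rangle$. ∎

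We call the derivation just constructed *canonical*. The members of $V$ are the *active* nodes of an inference.

## 4. Proof-theoretical Analysis of RefL

We show that each branch of a canonical derivation can be described with $O(N)$ bits. We keep the notation of the preceding proof.

### 4.1 Elimination of Repetitions on a Branch

**Lemma 4.1.** *At every inference of a canonical derivation:*

1. *every box in $Y$ belongs to $B'$;*
2. *for every diamond $p\in Y$, the atom $y_p$ is false everywhere above $K$;*
3. *$Y\subseteq Y_0\cup V$.*

*Proof.* Every member of $Y\setminus Y_0$ belongs to $\Phi$, which gives (1). Part (2) follows from the closure property if $p\notin Y_0$, and from the definition of realization if $\tau=y_p$.

For (3), it suffices to show that no postponed diamond $p$ belongs to $Y$. The guard of such a diamond is true at some world $u$ above $K$. Since $p$ is enabled by $B'$, the formula $F_p$ is true at $u$. By (C2), $y_p$ holds at a successor of $u$, which is also above $K$. So $p\notin Y$ by (2). ∎

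**Theorem 4.2 (Single use of nodes).** *On each branch of a canonical derivation, every node is active at most once.*

*Proof.* An active box belongs to the set $B$ of all later sequents, so it is never active again.

Let $i$ be an active diamond. We show that $F_i$ is false everywhere above $K$, so that $i$ cannot fire at a later inference. If $i$ has a predecessor $p$, then $p\in Y$, because $i$ fires. There are two cases.

- If $p$ exists and is a diamond, then $y_p$ is false everywhere above $K$ by Lemma 4.1(2).
- Otherwise $i$ is enabled by $B'$, by Lemma 4.1(1). It is not postponed, so $g_i\notin H$. Thus $g_i$ is false everywhere above $K$. ∎

### 4.2 Bound for the Description of a Branch

Listing the active nodes by position would still cost $\Theta(N\log N)$ bits. The next lemma lets us list their guards instead.

**Lemma 4.3 (Recovery from guards).** *Let $V_0$ be the set of active nodes enabled by $B$, and let $S=\{g_i:i\in V_0\}$. Then*
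$$V_0=\{i\notin B:\ i\text{ is enabled by }B,\ g_i\in S,\text{ and }(i\text{ is a box or }g_i\notin H)\}.\tag{1}$$
*Every node in $V\setminus V_0$ has a predecessor $p$ such that $p\in V$ or $\tau=y_p$.*

*Proof.* A diamond enabled by $B$ is postponed exactly when its guard belongs to $H$. This gives the inclusion from left to right.

Let $i$ belong to the right-hand side. Since $g_i\in S$, some $X_u$ contains $g_i$. That state also contains $y_b$ for all $b\in B$, so $i$ fires in it. As $i$ is neither in $B$ nor postponed, it is active.

A node in $V\setminus V_0$ has a predecessor in $Y\setminus B$. The last assertion now follows from Lemma 4.1(3). ∎

Let $H^-$ be the set $H$ of the preceding inference on the branch. At the root, let $H^-$ be the set of all guards. The clusters ascend along a branch, so $H\subseteq H^-$.

**Definition 4.4 (Records and selectors).** The *record* of an inference has four parts:

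1. a list of the codes of the guards in $H^-\setminus H$;
2. a list of the codes of the guards in $S$;
3. for each linked node whose predecessor $p$ satisfies $p\in V$ or $\tau=y_p$, one bit saying whether that node belongs to $V$;
4. for each diamond in $V$, one bit saying whether it belongs to $I$.

In a list, each item is preceded by 1, and the list ends with 0. In parts 3 and 4, nodes are taken in order of their first position in $\Diamond\varphi$.

The *selector* of a premise with target $e$ is 0 followed by the code of $e$, if $e$ is a guard. If $e=y_i$, it is 1 followed by the rank of $i$ in $I$, in self-delimiting unary notation.

Given $(B,\tau,H^-)$, a record can be decoded from left to right. Parts 1 and 2 give $H$ and $S$, and then equation (1) gives $V_0$. Part 3 gives the rest of $V$, because a predecessor comes before its linked node in Polish notation. Part 4 gives $I$. We obtain $B'$ by adding the boxes of $V$ to $B$, and we obtain $E$ from $H$ and $I$. A selector then determines the next triple $(B',e,H)$.

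**Proposition 4.5.** *The records and selectors along any branch of a canonical derivation have total length $O(N)$.*

*Proof.* Every guard in $S$ is the guard of an active node. Parts 3 and 4 together have at most $2|V|+1$ bits. Hence a record has length
$$O\Big(1+\sum_{g\in H^-\setminus H}|g|+\sum_{i\in V}|g_i|\Big).$$
The same bound covers a selector for an atom $y_i$.

Along a branch, each guard leaves $H$ at most once, and each node is active at most once. Each of the two sums therefore contributes at most $W$ in total.

If a guard is selected as a target, it is false everywhere above the next cluster. It then belongs to no later set $H$, and it is never selected again. So the selectors for guards contribute $O(W)$.

Finally, every target after the first is either a guard not selected before, or an atom $y_i$ with $i$ active at the preceding inference. The branch thus has at most $2W+1$ inferences. Lemma 3.4 completes the proof. ∎

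### 4.3 Complexity of the Modal Logics and of IPC

Our search keeps a stack of instructions and rebuilds the current sequent by replaying it. This technique is standard [Hudelmaier 1996; Viganò 2000; Olivetti, Pozzato and Schwind 2004, §4.5]. The witnesses are not stored on the stack.

**Theorem 4.6 (Linear space).** *IPC, K4, KD4, S4, GL and Grz are decidable in space $O(N)$. For formulas of size $n$ with $v$ variables, this is $O(n\log(v+2))$.*

*Proof.* By Section 2, Lemma 3.3 and Theorems 3.6 and 3.7, it suffices to decide whether $\langle\emptyset,y_0\rangle$ is derivable in RefL.

*Representation.* We never write down the clauses. A node or atom is represented by a tag and its first position in $\Diamond\varphi$; for a guard, we use the first node that has it. Components, links, equality of guards and codes can all be found by scanning and comparing subwords. Sets of nodes or atoms are vectors of $O(N)$ bits. So $O(N)$ space suffices to test whether a set is a state, to test firing, and to decode a record or selector.

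*Existence of a witness.* For witnesses with one member, we try all states. For reflexive witnesses of arbitrary size, we try all sets $Z$ of atoms containing $\tau$. Call a state $X$ *good for $Z$* if

- $X\subseteq Z$, and $X$ contains $y_b$ for all $b\in B'$;
- every box firing in $X$ belongs to $B'$;
- every diamond $i$ firing in $X$ satisfies (R3)(a), (R3)(b) or $y_i\in Z$.

A reflexive witness exists iff, for some $Z$, every atom of $Z$ belongs to a good state. In one direction take $Z=\bigcup C$. In the other, let $C$ consist of all good states. The test needs only $Z$, one atom and one state at a time, so it uses $O(N)$ space.

*Search.* Let $cN$ be the bound of Proposition 4.5. A *stack* is an alternating sequence of records and selectors, of total length at most $cN$. On a stack $s$ that is empty or ends with a selector, the procedure recovers the current triple $(B,\tau,H^-)$ by replaying $s$. It then tries, in a fixed order, all words $\rho$ with $|s\rho|\le cN$. It succeeds if some $\rho$ satisfies these conditions:

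1. $\rho$ decodes as a record, giving $B'$, $E$ and $H$;
2. the resulting instance of the rule has a witness;
3. for the selector $x$ of each $e\in E$, we have $|s\rho x|\le cN$, and the procedure succeeds on $s\rho x$.

Each recursive call lengthens the stack, so the search terminates. If it succeeds on the empty stack, it has found a derivation. Conversely, if $\varphi$ is satisfiable, every branch of a canonical derivation fits on the stack, so the search succeeds.

The words $\rho$ and $x$ on the stack also serve as the loop counters of the pending calls. Everything else is recomputed after each return, in one shared work area of $O(N)$ bits. ∎

## 5. Conditional Optimality of the Bound for the Modal Logics

Savitch [1970] simulates nondeterministic space $r$ in deterministic space $O(r^2)$. A direct modal encoding of his recursion uses $\Theta(r^2)$ variables and has length $\Theta(r^2\log r)$. We reduce the length to $O(r^2)$.

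A variable $s$ satisfying $s\to\Box s$ everywhere behaves as a bit that can be set but never erased. Such bits can be reused by means of the write-once memory codes of Rivest and Shamir [1982]; see also [Cohen, Godlewski and Merkx 1986]. We need a version in which every write sets exactly two bits.

For $X\subseteq\mathbb F_2^{\,b+1}$, let $\operatorname{val}(X)\in\mathbb F_2^{\,b}$ consist of the first $b$ coordinates of $\sum_{x\in X}x$.

**Lemma 5.1 (Write-once cells).**

1. *If $|X|<2^b$ and $a\in\mathbb F_2^{\,b}$, there is $X'\supseteq X$ with $|X'|=|X|+2$ and $\operatorname{val}(X')=a$.*
2. *A Boolean circuit with $O(2^b)$ gates of fan-in at most two computes $|X|$ and $\operatorname{val}(X)$ from the characteristic vector of $X$.*

*Proof.* (1) Put $\delta=(a+\operatorname{val}(X),1)$. The pairs $\{x,x+\delta\}$ partition $\mathbb F_2^{\,b+1}$ into $2^b$ classes. One of these pairs is disjoint from $X$. Add it to $X$.

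(2) Split a set $X\subseteq\mathbb F_2^{\,j}$ according to the last coordinate, obtaining $X_0,X_1\subseteq\mathbb F_2^{\,j-1}$. Then
$$|X|=|X_0|+|X_1|,\qquad \sum X=\Big(\sum X_0+\sum X_1,\ |X_1|\bmod2\Big).$$
Combining the results for the two halves takes $O(j)$ gates. The total is $\sum_{j\le b+1}2^{b+1-j}\,O(j)=O(2^b)$. ∎

**Theorem 5.2 (Short encoding of nondeterministic linear space).** *Let $\Lambda$ be a language accepted in nondeterministic linear space. From a word $x$ of length $r$ one can compute, in space $O(r)$, a formula $\varphi_x$ of size $O(r^2/\log r)$ and length $O(r^2)$ such that:*

1. *if $\varphi_x$ is satisfiable in a transitive model, then $x\in\Lambda$;*
2. *if $x\in\Lambda$, then $\varphi_x$ is satisfiable both in a GL-model and in a Grz-model.*

*Proof.* Take a one-tape machine for $\Lambda$ that uses $O(r)$ tape squares and has a unique accepting configuration. Encode its configurations, square by square, as words of $k=\Theta(r)$ bits.

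There is a circuit $\mathit{Step}(\alpha,\beta)$ of size $O(k)$ with the following property. If $\alpha$ encodes a configuration, the circuit accepts exactly when $\beta=\alpha$ or $\beta$ encodes a successor of $\alpha$. For each of the finitely many transitions, it checks every square against its neighbours.

Write $\alpha\Rightarrow_j\beta$ if $2^j$ applications of $\mathit{Step}$ lead from $\alpha$ to $\beta$. Then $x\in\Lambda$ iff $\mathit{init}\Rightarrow_k\mathit{acc}$, where these two words encode the initial and accepting configurations.

*Memory.* Put $b=\lceil\log_2k\rceil+2$ and $q=\lceil3k/b\rceil$. A *cell* consists of $2^{b+1}=O(k)$ variables indexed by $\mathbb F_2^{\,b+1}$. If $X$ is the set of indices of its true variables, its *weight* is $|X|$ and its *value* is $\operatorname{val}(X)$.

We use two *banks*, numbered 0 and 1, each with $q$ cells. The *content* of a bank consists of the first $3k$ bits of its concatenated values, read as a triple $(\alpha,\mu,\beta)$ of $k$-bit words. Its *ends* are $(\alpha,\beta)$. For $\varepsilon\in\{0,1\}$ and $0\le t\le k$, put
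$$w_\varepsilon(t)=2\,\big|\{t':0\le t'\le t,\ t'\equiv\varepsilon\ (\mathrm{mod}\ 2)\}\big|.$$

*Local conditions.* Introduce further variables $T_0,\dots,T_k$ and $h$. Let $\Omega$ be a circuit checking the following.

- Exactly one $T_t$ is true. For this $t$, bank $t\bmod2$ is called *current*.
- Every cell of bank $\varepsilon$ has weight $w_\varepsilon(t)$, for $\varepsilon=0,1$.
- If $t=0$, the ends of the current bank are $(\mathit{init},\mathit{acc})$.
- If $t>0$ and the other bank has content $(\alpha,\mu,\beta)$, the ends of the current bank are $(\alpha,\mu)$ when $h$ is false, and $(\mu,\beta)$ when $h$ is true.
- If $t=k$, the ends of the current bank satisfy $\mathit{Step}$.

By Lemma 5.1, the weights and values need $O(qk)$ gates. The remaining checks need $O(k\log k)$ gates. Thus $\Omega$ has size $O(k^2/\log k)$.

Following Tseitin [1968], introduce a variable for each gate. Let $\omega$ be the propositional formula saying that every gate has the correct value and that the output is true. Define
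$$\chi=\omega\ \wedge\ \bigwedge_s(s\to\Box s)\ \wedge\ \bigwedge_{t<k}\Big(T_t\to\big(\Diamond(T_{t+1}\wedge\neg h)\wedge\Diamond(T_{t+1}\wedge h)\big)\Big),$$
where $s$ ranges over the variables of the cells, and put
$$\varphi_x=T_0\wedge\chi\wedge\Box\chi.$$

This formula has size $O(k^2/\log k)$. Its variables can be numbered with $O(\log k)$ bits, so its length is $O(k^2)$. The gates and their connections can be enumerated with a constant number of counters. Hence $\varphi_x$ can be printed in space $O(r)$.

*Proof of (1).* Pass to the submodel generated by a world satisfying $\varphi_x$. There $\chi$ holds everywhere. We show, by downward induction on $t$, that at every world satisfying $T_t$ the ends $(\alpha,\beta)$ of the current bank satisfy $\alpha\Rightarrow_{k-t}\beta$.

For $t=k$, this is checked by $\Omega$. Let $t<k$, and let the current bank have content $(\alpha,\mu,\beta)$. There are two successors satisfying $T_{t+1}$, one for each value of $h$. The true variables of bank $t\bmod2$ remain true at both successors. Its prescribed weights at $t$ and $t+1$ are equal, so none of its other variables becomes true. Its content is therefore unchanged.

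The current banks at the two successors consequently have ends $(\alpha,\mu)$ and $(\mu,\beta)$. The induction hypothesis gives $\alpha\Rightarrow_{k-t-1}\mu\Rightarrow_{k-t-1}\beta$, as required. The case $t=0$ shows that $x\in\Lambda$.

*Proof of (2).* Label the complete binary tree of depth $k$ as follows. A vertex of depth $t$ receives a triple $(\alpha,\mu,\beta)$ with $\alpha\Rightarrow_{k-t}\beta$. At the root, the ends are $(\mathit{init},\mathit{acc})$. If $t<k$, choose $\mu$ with $\alpha\Rightarrow_{k-t-1}\mu\Rightarrow_{k-t-1}\beta$, and give the two children the ends $(\alpha,\mu)$ and $(\mu,\beta)$. At the leaves, $\mu$ is arbitrary.

Each vertex inherits the memory of its parent, and the root starts with empty memory. A vertex of depth $t$ then writes its triple into bank $t\bmod2$, setting two new variables in each cell. Before a write, every weight is at most $2k<2^b$, so Lemma 5.1 applies.

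Let $T_t$ hold exactly at depth $t$, and let $h$ hold exactly at second children. Give the gate variables their correct values. Then $\varphi_x$ is true at the root, both under the strict descendant relation and under its reflexive closure. These give a GL-model and a Grz-model. ∎

**Corollary 5.3 (Conditional optimality).** *Suppose that one of K4, KD4, S4, GL and Grz is decidable in space $o(N)$, or in space $o(n\log n)$. Then every language accepted in nondeterministic space $O(r)$ is decidable in deterministic space $o(r^2)$.*

*Proof.* For each of these logics, Theorem 5.2 shows that $x\in\Lambda$ iff $\neg\varphi_x$ is not a theorem. Run the assumed procedure on $\neg\varphi_x$, recomputing each input letter when it is needed. Both $N$ and $n\log n$ are $O(r^2)$, so the total space is $o(r^2)+O(r)$. ∎

## 6. A Sharper Bound for Intuitionistic Logic

We now measure intuitionistic formulas by size. Fix a formula $A$ of size $n$ with $d$ occurrences of $\vee$. We treat $\neg$ and $\top$ as abbreviations.

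Introduce an atom $[P]$ for each subformula $P$, and an atom $[\bot]$. The *definite clauses* are $[\bot]\to[P]$ for every subformula $P$, together with the following.

| Subformula | Definite clauses |
|---|---|
| $P\wedge Q$ | $[P]\wedge[Q]\to[P\wedge Q]$, $\ [P\wedge Q]\to[P]$, $\ [P\wedge Q]\to[Q]$ |
| $P\to Q$ | $[P\to Q]\wedge[P]\to[Q]$, $\ ([P]\to[Q])\to[P\to Q]$ |
| $P\vee Q$ | $[P]\to[P\vee Q]$, $\ [Q]\to[P\vee Q]$ |

Each disjunction also gives a *splitting clause* $[P\vee Q]\to[P]\vee[Q]$. Let $\Sigma$ be the set of atoms occurring in splitting clauses, so that $|\Sigma|\le3d$.

A definite clause has an atomic *head* and one or two *hypotheses*. A *goal* is an atom or a hypothesis of the form $[P]\to[Q]$. There are $O(n)$ goals and clauses. In this section, a *model of the clauses* is a finite intuitionistic Kripke model forcing them everywhere.

**Lemma 6.1.** *$A$ is not a theorem of IPC iff $[A]$ fails somewhere in a model of the clauses.*

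*Proof.* Given a countermodel of $A$, interpret $[P]$ as $P$.

Conversely, take a model of the clauses and delete the worlds forcing $[\bot]$. These worlds force every atom. Hence a world at which $[A]$ fails survives, and the forcing of goals at the surviving worlds is unchanged. So the clauses still hold. Interpret each variable $p$ as $[p]$. By induction on $P$, the formulas $P$ and $[P]$ are forced at the same worlds. ∎

A sequent is now a pair $\langle\Gamma,g\rangle$, where $\Gamma$ is a set of atoms and $g$ is a goal. It is *satisfiable* if some rooted model of the clauses forces $\Gamma$, but not $g$, at its root.

To infer $\langle\Gamma,g\rangle$ in the calculus RefI, choose

- a set of atoms $\Gamma'\supseteq\Gamma$;
- a set $Z$ of goals containing $g$;
- one *selected* hypothesis for each definite clause whose head belongs to $Z$.

These choices must satisfy three conditions.

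- **(I1)** $Z\cap\Gamma'=\emptyset$.
- **(I2)** The antecedent of every implication in $Z$ belongs to $\Gamma'$.
- **(I3)** $\Gamma'$, read as a classical valuation, satisfies the splitting clauses.

A goal is *required* if it is a selected hypothesis, the consequent of an implication in $Z$, or a member of $\Sigma\setminus\Gamma'$. The premises of the inference are the sequents $\langle\Gamma',e\rangle$ for all required goals $e\notin Z$.

**Theorem 6.2 (Soundness).** *Every sequent derivable in RefI is satisfiable.*

*Proof.* By induction, take disjoint models for the premises, with roots $w_e$. Add a new root $w$ below them. Let $w$ force exactly those atoms that are outside $Z$ and are forced at every $w_e$. By (I1), $w$ forces $\Gamma'$.

Required goals outside $Z$ fail at $w$ by persistence, and atoms in $Z$ fail there by definition. An implication in $Z$ has its antecedent in $\Gamma'$, and its consequent is a required atom. So it also fails at $w$. Thus all required goals and all members of $Z$, including $g$, fail at $w$.

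It follows that $w$ agrees with $\Gamma'$ on $\Sigma$. By (I3), the splitting clauses hold at $w$.

Suppose that the head of a definite clause fails at $w$. If the head belongs to $Z$, the selected hypothesis fails at $w$. Otherwise the head fails at some $w_e$. Then a hypothesis fails at $w_e$, and hence at $w$. So the definite clauses hold as well. ∎

**Theorem 6.3 (Completeness with short branches).** *If $A$ is not a theorem, then $\langle\emptyset,[A]\rangle$ has a derivation in which each branch is described by records and selectors of total length $O(n+d\log n)$.*

*Proof.* Fix a model of the clauses in which $[A]$ fails somewhere. Call a goal *critical at $w$* if it fails at $w$ and holds at every world strictly above $w$. A goal that fails at a world is critical at that world or at one above it.

We associate with each sequent $\langle\Gamma,g\rangle$ a world $w$ that forces $\Gamma$ and at which $g$ is critical. Such a world exists for $\langle\emptyset,[A]\rangle$.

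*The inference at $w$.* For each definite clause whose head fails at $w$, fix a hypothesis that fails at $w$. Let $Z$ be the least set that contains $g$ and the critical atoms of $\Sigma$, and is closed under these two operations:

- for a definite clause with head in $Z$, add its fixed hypothesis if that hypothesis is critical;
- for an implication in $Z$, add its consequent if that consequent is critical.

Select the fixed hypotheses of the clauses with head in $Z$. Obtain $\Gamma'$ from $\Gamma$ by adding the antecedents of the implications in $Z$ and the atoms of $\Sigma$ forced at $w$.

All members of $Z$ are critical. The failure of a critical implication can only be witnessed by $w$ itself, so its antecedent holds at $w$ and its consequent fails there. Hence $w$ forces $\Gamma'$ and agrees with it on $\Sigma$. This gives (I1)–(I3).

Every required goal fails at $w$. If it is outside $Z$, it is not critical at $w$, so it is critical at some world strictly above $w$. Associate that world with the corresponding premise. Since the model is finite, the construction terminates.

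Members of $Z$ hold everywhere strictly above $w$. Therefore *the sets $Z$ along a branch are pairwise disjoint*.

*Records and selectors.* Let $\kappa(Z)$ be $|Z|$ plus the number of definite clauses with head in $Z$. A record first lists the atoms in $(\Gamma'\cap\Sigma)\setminus\Gamma$ and those in $Z\cap\Sigma$, using $O(\log n)$ bits for each name. It then describes a traversal of $Z$ that starts from $g$ and $Z\cap\Sigma$ and processes each member once, in order of discovery.

- For an atom, it gives two bits for each definite clause with that head. They say which hypothesis is selected and whether it belongs to $Z$.
- For an implication, it gives one bit saying whether the consequent belongs to $Z$.

The traversal takes $O(\kappa(Z))$ bits. Given the conclusion, the record determines $Z$, the selected hypotheses and $\Gamma'$.

A selector identifies a selected hypothesis or a consequent by its position in the traversal, using $O(\kappa(Z))$ bits. It identifies any other required goal by name. Such a goal belongs to $\Sigma$.

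By disjointness, the numbers $\kappa(Z)$ along a branch add up to $O(n)$. Each atom of $\Sigma$ is named at most three times: once on entering $\Gamma$, once as a member of some $Z$, and once in a selector, after which it belongs to the next $Z$. The total is $O(n+d\log n)$. ∎

**Theorem 6.4 (Space complexity of IPC).** *For formulas of size $n$ with $d$ disjunctions, provability in IPC is decidable in space $O(n+d\log n)$. In particular, the disjunction-free fragment and the inhabitation problem for simple types are decidable in space $O(n)$.*

*Proof.* Use the search of Theorem 4.6 with the records and selectors of Theorem 6.3, and with the stack bound given there. Sets of goals and choices of hypotheses are vectors of $O(n)$ bits. The clauses can be read from the input using $O(\log n)$ additional bits. So replaying the stack and checking (I1)–(I3) take $O(n)$ space, provided that a traversal can be decoded within that bound.

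For this we keep bit vectors of the discovered goals and the processed goals, but we do not store the order of discovery. Instead we arrange the traversal bits in each record so that the next goal processed is always the least discovered goal, in a fixed ordering, that has not yet been processed. This rearrangement changes neither the length of a record nor the information it contains.

Correctness follows from Lemma 6.1 and Theorems 6.2 and 6.3. The inhabited simple types are exactly the implicational theorems of IPC. ∎

## 7. Conclusions, Comparison with Earlier Work and Open Problems

We have shown that IPC, K4, KD4, S4, GL and Grz belong to deterministic linear space. For the modal logics, any asymptotic improvement would improve Savitch's simulation of nondeterministic linear space. For IPC with $O(n/\log n)$ disjunctions, a constant number of bits per symbol suffices.

The closest results are those of Hudelmaier [1993], Nguyen [1999] and Hemaspaandra [2000]. The first two allow a logarithmic number of bits per symbol. The third concerns K, where modal depth decreases along a branch and boxed formulas do not persist. Buss and Iemhoff [2003] show that the reuse of implications can force quadratic depth in ordinary cut-free intuitionistic proofs.

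Several of our ingredients are known.

- Clausal forms for these logics appear in [Mints 1990].
- Refutation calculi appear in [Goranko 1994] and [Pinto and Dyckhoff 1995].
- The use of maximal worlds is familiar from Fine [1985].
- Counting short subterms separately from long ones is standard in tree compression [Ganardi et al. 2017].
- Schubert, Urzyczyn and Zdanowski [2024] describe intuitionistic proof search by automata with write-once registers, and simulate a recursive halving of computations with them.

What is new in our upper bounds is the recovery of the active nodes from shared guards, the postponement that makes each node active only once, and the description of intuitionistic branches by disjoint sets of critical goals. The lower bound applies write-once codes to Savitch's recursion.

Two questions about IPC remain open. We do not know whether the term $d\log n$ in Theorem 6.4 can be removed. We also have no analogue of Corollary 5.3 for IPC. The construction of Section 5 tests that memory bits are false and uses gate variables that do not persist, and neither is directly available in intuitionistic models.
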